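\documentclass[11pt,twoside,leqno]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\std}{(S^3,\xi_{\rm std})}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[The support genus of torus knots and algebraic knots]{The support genus of Legendrian torus knots and algebraic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
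We compute the support genus of every Legendrian knot in the standard contact three-sphere whose knot type is a torus knot, of either sign, or the link of an irreducible plane curve singularity. It is zero if $\tb+|\rot|\leq-1$, and one otherwise. This extends the computation of Li and Wang for the right handed trefoil and settles the cases left open by Farkas. The main step is a construction of planar open books from positive words in Artin's generators of the pure braid group.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Open books have been a basic tool of three-dimensional contact topology since Giroux \cite{G02} related them, up to positive stabilization, to isotopy classes of contact structures. We refer to \cite{E06} for background. They are equally useful for Legendrian knots, because each Legendrian knot in $\std$ can be placed on a page of a supporting open book \cite{AO01}.

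Etnyre and Ozbagci \cite{EO08} measured the complexity of a contact structure by the least genus of a supporting open book. Onaran adapted this to knots.

\begin{definition}[\cite{O10}]
The \emph{support genus} $\sg(L)$ of a Legendrian knot $L$ in $(M,\xi)$ is the least $g$ for which some open book supporting $\xi$ has a page of genus $g$ that contains $L$ and induces its contact framing.
\end{definition}

The stabilizations $S_+$ and $S_-$ do not increase the support genus \cite[Theorem 5.9]{O10}. Li and Wang \cite{LW12} computed it for all Legendrian right handed trefoils: if $L$ is the one with $\tb=1$, then $\sg(S_+^{n_1}S_-^{n_2}(L))$ is $0$ when $n_1,n_2\geq1$, and is $1$ otherwise. Recently Farkas \cite[Theorem 1.1]{F26} proved that for all Legendrian knots in $\std$,
\begin{equation}\label{eq:farkas}
\sg(L)=0\quad\Longrightarrow\quad \tb(L)+|\rot(L)|\leq-1 .
\end{equation}
He also showed that Legendrian positive torus knots have support genus at most one, and that the converse of \eqref{eq:farkas} holds for $T(2,2k+1)$, $T(3,4)$ and $T(3,5)$. (Stenhede \cite{St26} has announced that the support genus is always at most one. We do not use this.) For each of the other positive torus knots, infinitely many representatives remain undecided. They are the stabilizations of the knot in the following question, which is left open in \cite{F26}.

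\begin{question}\label{q}
Does the Legendrian positive torus knot $T(p,q)$ with $\tb=-1$ and $\rot=0$ have support genus zero for all $p$ and $q$?
\end{question}

We answer this question through a general construction. In the braid group on $n$ strands, put
\[
\delta_n=\sigma_1\sigma_2\cdots\sigma_{n-1},\qquad
a_{ij}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad
A_{ij}=a_{ij}^2
\]
for $1\leq i<j\leq n$. The $a_{ij}$ are the band generators of \cite{BKL98}, and the $A_{ij}$ are Artin's generators of the pure braid group. A \emph{positive word} will mean a product of letters $A_{ij}$, without inverses. We call it \emph{connected} if every letter after the first shares an index with some earlier letter.

\begin{theorem}\label{thm:braid}
Let $w$ be a connected positive word, and let $K$ be the closure of $w\delta_n$. Then $K$ has a Legendrian representative in $\std$ with $\tb=-1$, $\rot=0$ and support genus zero. Consequently, $K$ has a representative of support genus zero with $(\tb,\rot)=(t,r)$ if and only if $t+r$ is odd and $t+|r|\leq-1$.
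\end{theorem}

Next we apply this to \emph{algebraic knots}, that is, links of irreducible plane curve singularities. Every positive torus knot is algebraic.

\begin{theorem}\label{thm:alg}
Let $K$ be an algebraic knot of genus $g$. Then the Legendrian representatives of $K$ in $\std$ are the stabilizations of a single representative $L$ with $\tb(L)=2g-1$, and
\[
\sg(S_+^{n_1}S_-^{n_2}(L))=
\begin{cases}
0&\text{if } n_1\geq g \text{ and } n_2\geq g,\\
1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The classification in this statement is known \cite{EH01,CEM20}, and our contribution is the support genus. In particular, the answer to Question \ref{q} is yes. The negative torus knots are treated by a different construction.

\begin{theorem}\label{thm:neg}
Every Legendrian negative torus knot in $\std$ has support genus zero.
\end{theorem}

Theorems \ref{thm:alg} and \ref{thm:neg} determine the support genus of all Legendrian torus knots, and the outcome has a uniform statement.

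\begin{corollary}\label{cor}
Let $L$ be a Legendrian torus knot or algebraic knot in $\std$. Then $\sg(L)\leq1$, and the following are equivalent:
\begin{enumerate}
\item $\sg(L)=0$;
\item the result of Legendrian surgery along $L$ is supported by a planar open book;
\item $\tb(L)+|\rot(L)|\leq-1$.
\end{enumerate}
\end{corollary}

\vspace{10pt}

Here is the idea of the proofs. A knot on a planar page can be given a positive clasp along any chord in the page, with no change of framing. The planar pages in \cite{F26} are obtained in this way from a family of disjoint chords. The chords needed for a general word $w$ all lie in one disk on one side of the knot, but they cross each other. We show that one Hopf plumbing moves a chord to the other side of the knot. The chord gains a full twist in the process, and this is exactly the twist needed for the clasp to produce a letter $A_{ij}$. The disk is left intact, so the step can be repeated. We then deform the Puiseux braid of an algebraic knot into the form $w\delta_n$. Negative torus knots are reached by the lantern relation and the Euclidean algorithm.

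\section{\textbf{Proof of Theorem \ref{thm:braid}}}

By a \emph{page} we mean a surface $P\subset S^3$ which is a page of an open book supporting a contact structure isotopic to $\xi_{\rm std}$. The \emph{framing} of a simple closed curve in $P$ is its linking number with a push-off along $P$. A homologically nontrivial curve can be Legendrian realized on the page, and then its Thurston--Bennequin invariant is its framing \cite{E06}. So we have to find a planar page containing $K$ with framing $-1$. We use two operations on surfaces.

Let $\alpha$ be a properly embedded arc in an oriented surface $F\subset S^3$, and choose a side of $F$. Attach to $F$, at the ends of $\alpha$, a band which runs parallel to $\alpha$ at a small distance on the chosen side. Twist it so that it forms, together with a neighborhood of $\alpha$, a positive Hopf band, that is, an unknotted annulus with one left handed full twist. We denote this \emph{plumbing} by $F*\alpha$. If $F$ is a page, then so is its positive stabilization $F*\alpha$. The genus does not change if both ends of $\alpha$ lie on the same component of $\partial F$.

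\begin{lemma}\label{lem:local}
Let $F\subset P$ be a compact subsurface, and let $\alpha$ be a properly embedded arc in $P$ which meets $F$ in a single properly embedded arc $\beta$. Let $B\subset P*\alpha$ be the union of the new band and thin strips along $\alpha\setminus\beta$. Then $F\cup B$ is isotopic to $F*\beta$ by an isotopy fixing $F$.
\end{lemma}

\begin{proof}
The surface $F\cup B$ is the plumbing, along $\alpha$, on the union of $F$ and the strips. Shorten the strips, together with the parts of the band lying over them, until they disappear. This isotopy is not required to preserve the rest of $P$.
\end{proof}

For an embedded arc $\gamma$ in a surface, let $D_\gamma$ be the thin disk obtained by prolonging $\gamma$ slightly at both ends and thickening it in the normal direction. To \emph{twist along $\gamma$} means to cut along $D_\gamma$ and reglue with a left handed full twist. This applies to any subset of $S^3$ disjoint from $\partial D_\gamma$.

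\begin{lemma}\label{lem:twist}
Let $\gamma$ be an embedded arc in a page $P$ from a point of $\partial P$ to an interior point. Remove a small open disk around the interior endpoint, so that the remaining surface misses $\partial D_\gamma$, and twist along $\gamma$. The result $P^\gamma$ is a page of the same genus as $P$. The framing of a curve with algebraic intersection number $k$ with $\gamma$ drops by $k^2$.
\end{lemma}

\begin{proof}
Slide the new hole along $\gamma$ until it is next to $\partial P$. The punctured surface is then the boundary connected sum of $P$ and a small flat annulus, and what remains of $\gamma$ is a cocore of this annulus. The twist turns the annulus into a positive Hopf band. Thus $P^\gamma$ is the plumbing on $P$ along a boundary parallel arc. The last assertion is the usual effect of a full twist on linking numbers.
\end{proof}

We regard a braid as a motion of the points $1,\dots,n\in\mathbb C$, and read words from left to right. Then $a_{ij}$ is the counterclockwise half twist along an arc from $i$ to $j$ in the lower half plane. A word $x$ in the letters $a_{ij}$ has a \emph{braided surface} $S(x)$, bounded by its closure. It consists of parallel disks $D_1,\dots,D_n$, each pierced once by the braid axis, and one half twisted band from $\partial D_i$ to $\partial D_j$ for each letter $a_{ij}$. We need two standard facts \cite{Sta78,R01}.

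\begin{itemize}
\item[(B1)] The relations $a_{ij}a_{jk}=a_{ik}a_{ij}=a_{jk}a_{ik}$ for $i<j<k$, and the commutation of letters with disjoint arcs, are realized by isotopies of $S(x)$. They slide one of the two bands over or past the other, and are supported near these bands.
\item[(B2)] Let $b$ be a band of $S=S(x)$, and insert a parallel band $b'$ immediately before it. Let $\beta\subset S$ be the arc from one foot of $b'$ through $b$ to the other foot. Then, for one of the two sides of $S$, the surface $S\cup b'$ is isotopic to $S*\beta$ by an isotopy fixing $S$.
\end{itemize}
In (B2), sliding the ends of $\beta$ forward along $\partial S$ turns $\beta$ into a cocore of $b$.

For any $i<j$, the relations in (B1) give
\[
\sigma_i\cdots\sigma_{j-1}=a_{ij}\,\sigma_i\cdots\sigma_{j-2},\qquad \sigma_{i-1}a_{ij}=a_{ij}\,a_{i-1,j}\quad(i>1),
\]
and $a_{ij}$ commutes with $\sigma_1,\dots,\sigma_{i-2}$. So they transform $\sigma_1\cdots\sigma_{n-1}$ into a word of length $n-1$ which begins with $a_{ij}$.

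Let $w$ be a positive word, and let $K_w$ be the knot $\partial S(w\delta_n)$. Choose an angular sector $\Omega$ about the braid axis which contains the $n-1$ bands of $\delta_n$ and no others. Let $R_k\subset D_k$ be a thin rectangle along the arc $\partial D_k\cap\Omega$, and put
\[
Q_w=R_1\cup\dots\cup R_n\cup(\text{the bands of }\delta_n).
\]
This is a disk, since the bands connect the rectangles in a tree. Its boundary consists of the $n$ arcs of $K_w\cap\Omega$, alternating with $n$ arcs $f_1,\dots,f_n$, where $f_k$ separates $R_k$ from the rest of $D_k$. By (B1), rewriting $\delta_n$ as above changes the pair $(K_w,Q_w)$, with its labeled arcs $f_k$, only by an isotopy.

\begin{definition}
Let $I\subset\{1,\dots,n\}$. The word $w$ is \emph{$I$-planar} if there is a planar page $P$ containing $K_w\cup Q_w$ in its interior, such that
\begin{enumerate}
\item $K_w$ has framing $-1$, and
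\item for each $k\in I$, the component of $P\setminus(K_w\cup Q_w)$ adjacent to $f_k$ contains a component of $\partial P$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:step}
The empty word is $\{i\}$-planar for every $i$. If $w$ is $I$-planar and $\{i,j\}$ meets $I$, then $wA_{ij}$ is $(I\cup\{i,j\})$-planar.
\end{proposition}

\begin{proof}
Suppose first that $w$ is empty. The surface $S(\delta_n)$ is a disk. Add a collar to obtain a disk page $P$ with $K_w$ in its interior. Let $\gamma$ cross the collar, meet $K_w$ once, and end in $D_i\setminus R_i$. Since $D_\gamma$ meets $K_w\cup Q_w$ in a single point of $K_w\setminus Q_w$, twisting along $\gamma$ does not change the pair $(K_w,Q_w)$. By Lemma \ref{lem:twist}, the page $P^\gamma$ has the required properties.

Now suppose that $w$ is $I$-planar, with page $P$. We assume $i\in I$, the case $j\in I$ being identical. Write $\delta_n$ as a word beginning with $a_{ij}$, and let $b$ be the corresponding band. Abbreviate $S=S(w\delta_n)$, $K=K_w$ and $Q=Q_w$.

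Choose points $x_i\in\partial D_i$ and $x_j\in\partial D_j$ in $\Omega$, a little before $b$. Let $\beta\subset Q$ be the arc from $x_i$ through $R_i$, $b$ and $R_j$ to $x_j$. Shrink $\Omega$ to a sector $\Omega'$ which begins after $x_i,x_j$ and before $b$, and put $Q'=Q\cap\Omega'$.

\smallskip
\emph{Step 1: the effect of a twist on the braid.} Attach to $S$ a band $b'$ parallel to $b$, with feet at $x_i$ and $x_j$, and let $\rho$ be its core. We claim that twisting along $\rho$ turns $(K,Q')$ into $(K_{wA_{ij}},Q_{wA_{ij}})$.

Insert one more parallel band before $b'$. The result is $S(wA_{ij}\delta_n)$, and its disk $Q_{wA_{ij}}$ is $Q'$. By (B2), after an isotopy away from $Q'$, this surface is the plumbing on $S\cup b'$ along a cocore of $b'$. Take coordinates $(x,y,z)$ in which
\[
b'=[-2,2]\times[-1,1]\times\{0\},\qquad \rho=[-2,2]\times\{0\}\times\{0\}.
\]
The plumbed band is an arch over $[-1,1]^2$, running from $y=-1$ to $y=1$, with a left handed full twist.

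Omit this twist for a moment. The boundary of the surface is then $K$ with two fingers pushed along $b'$, one from each end. The tips of the fingers are the two edges $x=\pm1$ of the arch. Restoring the twist amounts to a left handed full twist along a disk in the plane $y=0$ which cuts across the arch. Lowering the arch and retracting the fingers carries the knot back to $K$, and carries this disk to $D_\rho$. All of this takes place away from $Q'$, so the claim follows.

\smallskip
\emph{Step 2: placing $b'$ in a planar page.} The curve $K$ divides $P$ into two compact surfaces $P_+\supset Q$ and $P_-$. Neither is a disk, because $K$ has nonzero framing. Hence $P_-$ contains a component $C$ of $\partial P$. Choose disjoint arcs $p_i,p_j\subset P_-$ from $x_i,x_j$ to $C$. They exist because an arc from $K$ to $C$ does not separate $P_-$. Then
\[
\alpha=p_i\cup\beta\cup p_j
\]
is a properly embedded arc in $P$ with both ends on $C$, so $P_1=P*\alpha$ is a planar page. We plumb on the side given by (B2), which makes sense because $P_+$ and $S$ coincide near $\beta$.

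Let $B\subset P_1$ be the union of the new band and thin strips along $p_i$ and $p_j$, and let $\rho_1$ be its core. As an arc in $P_1$, it meets $P_+$ only at $x_i$ and $x_j$. By Lemma \ref{lem:local} with $F=P_+$, followed by (B2), there is an isotopy of $S^3$ fixing $K\cup Q$ which carries $B$ to $b'$. It carries $D_{\rho_1}$ to $D_\rho$.

\smallskip
\emph{Step 3: twisting the page.} Let $F_k$ be the component of $P_1\setminus(K\cup Q')$ which contains the interior of $R_k\setminus Q'$. It is adjacent to the $k$-th labeled arc of $Q'$, and it contains the component of $P\setminus(K\cup Q)$ adjacent to $f_k$. In particular, $F_k$ contains a component of $\partial P_1$ for every $k\in I$.

Extend $\rho_1$ beyond $x_i$ through $F_i$ until it reaches $\partial P_1$, and extend it slightly beyond $x_j$ into $F_j$. We obtain an embedded arc $\gamma\subset P_1$ which meets $K\cup Q'$ only at $x_i$ and $x_j$, where it crosses $K$ with opposite signs. By Lemma \ref{lem:twist}, the surface $P_1^\gamma$ is a planar page in which the image of $K$ still has framing $-1$.

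The disk $D_\gamma$ can be shrunk to $D_{\rho_1}$ without its boundary meeting $K\cup Q'$. So, by Steps 1 and 2, the image of $(K,Q')$ in $P_1^\gamma$ is isotopic to $(K_{wA_{ij}},Q_{wA_{ij}})$. The new hole lies in $F_j$, and every $F_k$ keeps the boundary components it had. Hence $wA_{ij}$ is $(I\cup\{i,j\})$-planar.
\end{proof}

Let $w$ be a connected positive word. Start with the empty word and $I=\{i\}$, where $i$ is an index of the first letter of $w$, and apply Proposition \ref{prop:step} to the letters of $w$ in order. Connectedness provides the hypothesis at every step. We obtain a planar page containing $K_w$ with framing $-1$. A curve with nonzero framing is homologically nontrivial, so it has a Legendrian realization $L$ with $\tb(L)=-1$ and $\sg(L)=0$. By \eqref{eq:farkas}, $\rot(L)=0$.

The stabilizations of $L$ have support genus zero, and they realize every pair $(t,r)$ with $t+r$ odd and $t+|r|\leq-1$. No other pair occurs, by \eqref{eq:farkas} and because $\tb+\rot$ is always odd. This proves Theorem \ref{thm:braid}.

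\begin{remark}
The surface $S(w\delta_n)$ is a basket of positive Hopf bands in the sense of \cite{R01,Ba16}, and each letter $A_{ij}$ is a trefoil plumbing in the sense of \cite{BD16}. The proof replaces these two Hopf plumbings, which raise the genus, by two which do not. If $w$ has $g$ letters, then $K_w$ has genus $g$ and our page has $2g+2$ boundary components.
\end{remark}

\section{\textbf{Proof of Theorem \ref{thm:alg}}}

Write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. For rational numbers $0<r_1<\dots<r_h$ and small $\varepsilon>0$, let $B(r_1,\dots,r_h)$ be the closed braid whose position at time $t\in\mathbb R/\mathbb Z$ is
\[
\Big\{\ \sum_{k=1}^h\varepsilon^{k-1}\,\ee\big(r_k(t+l)\big)\ :\ l\in\mathbb Z\ \Big\}.
\]
For $h=0$ this is the braid with one strand. We recall two descriptions of an algebraic knot $K$, both of which come from its Puiseux expansion \cite[Appendix to Chapter I]{EN85}. First, $K$ is a closed braid $B(r_1,\dots,r_h)$ with $r_1>1$. Second, $K=K_h$, where $K_0$ is the unknot, $K_k$ is the $(p_k,q_k)$-cable of $K_{k-1}$, and
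\begin{equation}\label{eq:puiseux}
p_k\geq2,\qquad q_1>0,\qquad q_{k+1}/p_{k+1}>p_kq_k .
\end{equation}
Here the $(p,q)$-cable winds $p$ times along the Seifert longitude and $q$ times along the meridian.

We use the first description to find a planar page. Let $J_l$ be the pure braid in which the point $l$ travels once counterclockwise around the circle $|z|=l$. Then $J_1=1$ and
\[
J_l=\sigma_{l-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_{l-1}=A_{l-1,l}\cdots A_{2,l}A_{1,l}.
\]
These braids commute, and the full twist on $n$ strands is $\Delta^2=J_nJ_{n-1}\cdots J_2$.

Let $p,q\geq1$ be coprime, and let $\Gamma(s)$, $s\in\mathbb R/\mathbb Z$, be a closed $m$-braid in a small disk about $1\in\mathbb C$. Let $T_{p,q}(\Gamma)$ be the closed $pm$-braid whose position at time $t$ is
\[
\bigcup_{k=0}^{p-1}\ \ee\Big(\frac{q(t+k)}{p}\Big)\cdot\Gamma\Big(\frac{t+k}{p}\Big).
\]
This is the satellite of $T(p,q)$ with pattern $\Gamma$, taken with respect to the torus framing.

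\begin{lemma}\label{lem:satellite}
If $\Gamma$ is represented by $v\delta_m$ for a positive word $v$, then $T_{p,q}(\Gamma)$ is represented by $w\delta_{pm}$ for a positive word $w$.
\end{lemma}

\begin{proof}
For $0\leq k\leq p$, let $\ell_k$ be the ray from the origin at angle $\theta_k=2\pi kq/p$. The rays $\ell_0,\dots,\ell_{p-1}$ are distinct, and $\ell_p=\ell_0$ is the positive real axis.

Isotope $\Gamma$ so that it rests at $m$ real points, except during a short interval ending at $s=1$, in which it performs $v\delta_m$. Reparametrize the rotation so that it pauses at the end of each unit of time. Then $T_{p,q}(\Gamma)$ starts with $m$ points on each ray and consists of two phases.
\begin{enumerate}
\item For $1\leq k\leq p$, the points on $\ell_{k-1}$ rotate through the angle $\theta_k-\theta_{k-1}$ to $\ell_k$.
\item The $m$ points now on $\ell_0$ perform $v\delta_m$ in an arbitrarily thin sector about $\ell_0$.
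\end{enumerate}

First we change the radii. Number the points on each ray by $b=1,\dots,m$, going outward. Let the $b$-th point which travels from $\ell_{k-1}$ to $\ell_k$ do so on the circle of radius $bp+1-k$. The points which arrive at $\ell_0$ are then at the positions
\[
l_b=(b-1)p+1 .
\]
To close up the braid we need a third phase.
\begin{enumerate}
\item[(3)] On $\ell_0$, the point at $l_b$ moves outward to $bp$. All other points move radially inward by $1$, at the same speed.
\end{enumerate}
Linear interpolation between the old and new radii preserves the order of the points on each ray. So this change is an isotopy of closed braids.

Next we change the angles. For $0<k<p$, decrease $\theta_k$ linearly to $2\pi\lfloor kq/p\rfloor+\eta$, where $\eta>0$ is small. We take the sector in phase (2) so thin that these rays never enter it. The rays may meet each other, but no two points collide. Indeed, in phase (1) the $pm$ points have the distinct radii $1,\dots,pm$, and in phases (2) and (3) the points outside the thin sector have distinct radii at all times.

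At the beginning and end of each phase the points are now close to $1,\dots,pm$, and those not on $\ell_0$ lie slightly above the real axis. So we can read off the braid.

In phase (1), the point $l=bp+1-k$ makes $\lfloor kq/p\rfloor-\lfloor(k-1)q/p\rfloor\geq0$ turns around its circle. This phase is a product of nonnegative powers of the $J_l$, hence a positive word.

In phase (2), a letter $a_{bc}$ is performed along an arc from $l_b$ to $l_c$ which passes below all the other points, so it becomes $a_{l_bl_c}$. Thus $v$ becomes a positive word, and $\delta_m$ becomes $a_{l_1l_2}a_{l_2l_3}\cdots a_{l_{m-1}l_m}$.

In phase (3), the point $l_b$ passes below the points $l_b+1,\dots,bp$. This phase is $d_1\cdots d_m$, where $d_b=\sigma_{l_b}\cdots\sigma_{bp-1}$.

The definition of $a_{ij}$ gives $a_{l_bl_{b+1}}d_b=\sigma_{l_b}\cdots\sigma_{l_{b+1}-1}$. Also, $d_b$ commutes with $a_{l_cl_{c+1}}$ for $c>b$. Therefore
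\[
a_{l_1l_2}\cdots a_{l_{m-1}l_m}\,d_1\cdots d_m=(a_{l_1l_2}d_1)\cdots(a_{l_{m-1}l_m}d_{m-1})\,d_m=\delta_{pm}.
\]
So the whole braid is a positive word followed by $\delta_{pm}$.
\end{proof}

If $r_1=q/p$ in lowest terms, then factoring out the first term of the sum gives
\[
B(r_1,\dots,r_h)=T_{p,q}\Big(1+\varepsilon\,B\big(p(r_2-r_1),\dots,p(r_h-r_1)\big)\Big).
\]
By Lemma \ref{lem:satellite} and induction on $h$, every $B(r_1,\dots,r_h)$ is represented by $w\delta_n$ for a positive word $w$.

For our knot $K$ we have $r_1>1$, so its braid is obtained from $B(r_1-1,\dots,r_h-1)$ by adding a full twist. Thus $K$ is the closure of $J_n\cdots J_2\,w\,\delta_n$ for a positive word $w$. The letters of $J_n$ share the index $n$, and together they involve every index. Hence the word $J_n\cdots J_2\,w$ is connected, and Theorem \ref{thm:braid} applies to $K$.

We use the second description of $K$ to find a page of genus one. The following lemma extends the constructions for torus knots in \cite{LW12} and \cite{F26}.

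\begin{lemma}\label{lem:cable}
Let $C$ be a nonseparating curve with framing $t$ on a page $P$ of genus one. Let $p\geq2$ and $q>pt$ be coprime. Then the $(p,q)$-cable of $C$ is a nonseparating curve with framing $pq-q+pt$ on a page of genus one.
\end{lemma}

\begin{proof}
Put $k=q-pt$. Since $P\setminus C$ is connected, there is a properly embedded arc which crosses $C$ once and has both ends on the same component of $\partial P$. Plumb along $k$ parallel copies of it, all on the same side. Their endpoints are nested, so each plumbing in turn has both ends on one boundary component, and the genus remains one.

By Lemma \ref{lem:local}, the new page contains a surface isotopic to an annular neighborhood of $C$ plumbed along $k$ cocores. Let $c_1,\dots,c_k$ be the cores of the Hopf bands. Orient them so that the bands cross over $C$ positively. Then the Seifert form $V$ satisfies
\[
V(c_i,c_i)=-1,\qquad V(c_i,c_j)=0\ \ (i\neq j),\qquad V(C,c_i)+V(c_i,C)=1 .
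\]

Take $p$ parallel copies of $C$ together with $c_1,\dots,c_k$, and resolve all intersection points according to the orientations. At each $c_i$, one outermost strand passes positively over the other $p-1$ strands, and these shift by one place. So the resulting curve $C'$ is the $(p,pt+k)$-cable of $C$. Its class is $p[C]+\sum[c_i]$, and its framing is
\[
p^2t+pk-k=pq-q+pt .
\]
It is nonseparating because its intersection number with $c_1$ is $\pm p$.
\end{proof}

Let $g_k$ be the genus of $K_k$, so that $2g_k=2p_kg_{k-1}+(p_k-1)(q_k-1)$. We claim that
\begin{equation}\label{eq:slope}
q_k/p_k>2g_{k-1}\qquad(1\leq k\leq h).
\end{equation}
This is clear for $k=1$. If it holds for $k$, then $2g_k<q_k+(p_k-1)(q_k-1)<p_kq_k$, and it holds for $k+1$ by \eqref{eq:puiseux}.

The unknot lies on the fiber surface of the right handed trefoil as the core of a Hopf band. This is a nonseparating curve with framing $-1=2g_0-1$. Since
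\[
p_kq_k-q_k+p_k(2g_{k-1}-1)=2g_k-1,
\]
Lemma \ref{lem:cable} and \eqref{eq:slope} show inductively that $K_k$ lies on a page of genus one as a nonseparating curve with framing $2g_k-1$. So $K$ has a Legendrian representative $L$ with $\tb(L)=2g-1$ and $\sg(L)\leq1$. Bennequin's inequality $\tb+|\rot|\leq2g-1$ gives $\rot(L)=0$.

Recall that a knot type is \emph{Legendrian simple} if its Legendrian representatives are determined by $\tb$ and $\rot$. Torus knots are Legendrian simple \cite{EH01}. By \cite[Theorem 1.1 and Remark 1.2]{CEM20}, if a knot type is Legendrian simple and has maximal Thurston--Bennequin invariant $\overline{\tb}$, then its $(p,q)$-cable is Legendrian simple whenever $q/p>\overline{\tb}+1$. So $K$ is Legendrian simple, by \eqref{eq:slope} and Bennequin's inequality.

The same inequality now shows that every representative of $K$ is one of the knots $S_+^{n_1}S_-^{n_2}(L)$. All of these have support genus at most one, and they satisfy
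\begin{equation}\label{eq:min}
\tb+|\rot|=2g-1-2\min(n_1,n_2).
\end{equation}
If $\min(n_1,n_2)<g$, the support genus is nonzero by \eqref{eq:farkas}. If $\min(n_1,n_2)\geq g$, it is zero by Theorem \ref{thm:braid} and Legendrian simplicity. This proves Theorem \ref{thm:alg}.

\begin{remark}
For $m=1$, Lemma \ref{lem:satellite} writes $T(p,q)$ as the closure of a product of powers of the $J_l$ followed by $\delta_p$. This description of torus knots by Coxeter braids is known; see \cite{OR17,GL23,LL23}.
\end{remark}

\begin{remark}
Theorem \ref{thm:braid} applies to many other knots. Any braid $x$ whose closure is a knot is conjugate to a pure braid times $\delta_n$. The central element $\Delta^2$ is a positive word containing every letter, so each $A_{ij}^{-1}\Delta^2$ equals a positive word. Hence the theorem applies to the closure of $x\Delta^{2N}$ for all large $N$. We do not know whether its conclusion holds for every positive braid knot.
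\end{remark}

\section{\textbf{Proof of Theorem \ref{thm:neg}}}

Let $q>p\geq2$ be coprime, and write $q=kp+b$ with $0<b<p$. By \cite{EH01}, the knot $T(p,-q)$ is Legendrian simple, and each of its Legendrian representatives is obtained by stabilizing one with
\begin{equation}\label{eq:peaks}
\tb=-pq,\qquad \rot=\pm(q-p-2pj),\qquad 0\leq j\leq k-1 .
\end{equation}
Reversing the orientation changes the sign of $\rot$ and preserves the support genus. So it is enough to realize \eqref{eq:peaks}, with the plus sign, on a planar page.

We compute rotation numbers by \cite[Lemma 3.1 and Proposition 3.2]{F26}, which say the following. View a planar page as a disk with holes, and orient every essential simple closed curve clockwise. The monodromy is a product of right handed Dehn twists, one for each hole. For any such factorization, the twisting curves $\alpha_i$ form a basis of the first homology, and
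\begin{equation}\label{eq:rot}
[c]=\sum x_i[\alpha_i]\quad\Longrightarrow\quad\rot(c)=\sum x_i-1 .
\end{equation}

Fix $j$, and let $u$ be a Legendrian unknot with $\tb(u)=-k$ and $\rot(u)=k-1-2j$, obtained by stabilizing the core of a Hopf band. It lies on a planar page $P$. Choose the outer boundary of $P$ so that $u$ runs clockwise. Let $v$ be a parallel copy just outside $u$, and let $\gamma$ be an arc from $\partial P$ which misses $u$, crosses $v$ once, and ends between $u$ and $v$.

In $P^\gamma$, the curves $u$ and $v$ and the new hole bound a pair of pants $Y$. The new twisting curve is parallel to the new hole, so \eqref{eq:rot} gives $\rot(v)=\rot(u)+1$.

We now plumb on $Y$ repeatedly. At every stage, $Y$ will be an annulus with holes, divided by concentric circles $u=c_0,c_1,\dots,c_s=v$ into pairs of pants. The $i$-th pair of pants is bounded by $c_{i-1}$, $c_i$ and a hole $m_i$. Each circle carries a label in $\mathbb Z^2$, starting with $(1,0)$ for $u$ and $(0,1)$ for $v$.

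For the inductive step, plumb along the arc in the $i$-th pair of pants which has both ends on $m_i$ and separates $c_{i-1}$ from $c_i$. The page stays planar. The pair of pants becomes a four-holed sphere, bounded by $c_{i-1}$, $c_i$ and two holes $m',m''$. The core $e$ of the new Hopf band separates $c_{i-1}\cup m'$ from $m''\cup c_i$. A curve parallel to the old hole, still denoted by $m_i$, encloses $m'\cup m''$ and meets $e$ twice. So there is a lantern relation
\begin{equation}\label{eq:lantern}
t_{m_i}\,t_e\,t_c=t_{c_{i-1}}\,t_{c_i}\,t_{m'}\,t_{m''},
\end{equation}
where $t$ denotes a right handed Dehn twist and the curve $c$ separates $c_{i-1}\cup m''$ from $m'\cup c_i$. We always plumb on the side for which the monodromy is multiplied by $t_e$ on the right.

Add $c$ to the list of circles, and label it by the sum of the labels of $c_{i-1}$ and $c_i$. In the homology of the page,
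\begin{equation}\label{eq:sum}
[c]=[c_{i-1}]+[c_i]-[e],
\end{equation}
so $\rot(c)=\rot(c_{i-1})+\rot(c_i)$ by \eqref{eq:rot}.

By the Euclidean algorithm, finitely many steps produce a circle $K$ labeled by the coprime pair $(p-b,b)$. It lies on a planar page, and
\[
\rot(K)=(p-b)\rot(u)+b\rot(v)=p(k-1-2j)+b=q-p-2pj .
\]
It remains to find the knot type and the framing of $K$. Let $\lambda$ be the longitude of $u$ given by $P$, and let $\mu$ be its meridian.

\begin{lemma}
The curve $K$ is isotopic to the curve of class $p\lambda-b\mu$ on the boundary of a tubular neighborhood of $u$, and its page framing is the framing induced by that torus.
\end{lemma}

\begin{proof}
As far as $Y$ is concerned, the arc $\gamma$ can be shortened to begin just outside $v$. So $Y$ and all its plumbings are constructed in a solid torus neighborhood $N$ of the annulus between $u$ and $v$, independently of how $N$ is embedded in $S^3$. It suffices to prove the assertion inside $N$ for one embedding.

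Embed the annulus as a Hopf band. Then $Y$, with a collar added along $u$, is itself a page. Let $u_0$ be its boundary component parallel to $u$. Since $u_0\cup u$ is a Hopf link, we may take $N$ to be the complement of a thin neighborhood of $u_0$.

The initial monodromy of this page is $t_{c_0}t_{m_1}$. At each step, \eqref{eq:lantern} replaces $t_{m_i}t_e$ by $t_{c_{i-1}}t_{c_i}t_{m'}t_{m''}t_c^{-1}$. By induction, the monodromy always has the form
\[
\prod_{i=0}^s t_{c_i}^{\,n_i}\ \prod_{i=1}^s t_{m_i},\qquad n_i\in\mathbb Z .
\]
In particular it preserves each $c_i$. So $c_i$ sweeps out a torus $T_i$ transverse to the pages, and $T_i$ induces the page framing on $c_i$.

The region between $T_{i-1}$ and $T_i$ is the product of a pair of pants and $S^1$, with a solid torus glued to $m_i\times S^1$. Since $t_{m_i}$ has exponent one, the meridian of this solid torus has class $[S^1]\pm[m_i]$, and it meets the $S^1$ factor once. The circle fibration therefore extends with no singular fiber, and the region is $T^2\times[0,1]$. Hence all the $T_i$ are parallel to $\partial N$, and the binding component $v$ is a core of $N$.

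Identify the first homology of each $T_i$ with $H_1(N\setminus v)$. The curves $c_0$ and $c_s$, the latter pushed slightly into the page, are longitudes. Their framings are the page framings of $u$ and $v$, so their classes are $\lambda$ and $\lambda-\mu$. Each core $e$ lies in a ball around its plumbing arc, and this ball misses $u_0\cup v$. Thus $[e]=0$ in $H_1(N\setminus v)$. By \eqref{eq:sum}, the class of $K$ is $(p-b)\lambda+b(\lambda-\mu)=p\lambda-b\mu$.
\end{proof}

Since $u$ is an unknot with framing $-k$, the curve $K$ is the torus knot $T(p,-kp-b)=T(p,-q)$, and its framing is $-pq$. Its Legendrian realization has the invariants \eqref{eq:peaks}. This proves Theorem \ref{thm:neg}.

\begin{remark}
Building $T^2\times[0,1]$ from pairs of pants with one boundary twist is an idea of Van Horn-Morris \cite{V07}. Contact surgery diagrams for Legendrian negative torus knots appear in \cite{EMM22}, and we expect that they give another route to Theorem \ref{thm:neg}.
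\end{remark}

\section{\textbf{Proof of Corollary \ref{cor}}}

Legendrian unknots are stabilizations of the core of a Hopf band \cite{EF09}, so they have support genus zero. For the other knot types, the bound $\sg(L)\leq1$ and the implication $(3)\Rightarrow(1)$ follow from Theorem \ref{thm:alg}, equation \eqref{eq:min} and Theorem \ref{thm:neg}. The implication $(1)\Rightarrow(2)$ holds because Legendrian surgery along a curve in a page only adds a Dehn twist to the monodromy.

For $(2)\Rightarrow(3)$ we repeat the argument of \cite[Remark 3.3]{F26}, which is credited there to V\'ertesi. The trace $X$ of the surgery is a Stein filling of a planar contact manifold. By \cite{W10}, after a deformation it has a Lefschetz fibration with planar fiber and homologically nontrivial vanishing cycles $\alpha_i$, which we orient coherently. A generator of $H_2(X)$ corresponds to a nontrivial relation $\sum b_i[\alpha_i]=0$. By \cite[Propositions 2.1 and 2.4]{GGP20}, its square is $-\sum b_i^2$, and $c_1(X)$ evaluates on it to $\pm\sum b_i$. Therefore
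\[
1-\tb(L)=\sum b_i^2,\qquad |\rot(L)|=\Big|\sum b_i\Big| .
\]
Each $[\alpha_i]$ is a nonempty sum of classes of holes, so both signs occur among the $b_i$. Hence $\sum b_i^2\geq\sum|b_i|\geq|\sum b_i|+2$, which is (3).

\end{document}
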